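\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\RK}{\mathcal{RK}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Tree-like graphs and the Swiss cheese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

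\begin{document}

\begin{abstract}
We give a short proof of De Leger's theorem that the Swiss cheese construction $\SC(\K_n)$ on the complete graph operad is weakly equivalent to the relative complete graph operad $\RK_n$. The proof reduces to the cells indexed by \emph{tree-like} graphs. These graphs are generated by two operations: one gives a product of cells, and the other is handled by the Yoneda lemma. The condensation which defines $\SC(\K_n)$ is taken in the derived sense. We show that this is necessary, because the underived statement is false.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kontsevich's \emph{Swiss cheese conjecture} \cite{kontsevich} predicts that an $E_n$-algebra $A$ has a Hochschild object which is universal among the $E_{n+1}$-algebras acting on $A$. Such actions are encoded by Voronov's Swiss cheese operad \cite{voronov}. Various forms of the conjecture are established in \cite{bataninshoikhet,dtt,hkv,thomas}.

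Building on the case $n=1$ of Dolgushev, Tamarkin and Tsygan \cite{dtt}, De Leger \cite{deleger} proposed a combinatorial source for the action. He used the plus construction of Baez and Dolan \cite{baezdolan} to form an operad $(\K_n)^+_{sc}$ of trees decorated with complete graphs, and condensed it to a two-coloured operad $\SC(\K_n)$. His main result \cite[Theorem 3.9]{deleger} says that $\SC(\K_n)$ is weakly equivalent to $\RK_n$, the combinatorial model for the Swiss cheese operad coming from the work of Quesney \cite{quesney}.

We give a simpler proof of this result, for all $n \geq 1$ and all arities (Theorem \ref{theoremmain} and Corollary \ref{corollarycategorical}). Each graph $q$ of $\RK_n$ determines a \emph{cell}, made of the trees of complexity at most $q$, and the problem is to contract these cells. The argument of \cite{deleger}, modelled on \cite{delegergrego}, removes one vertex from an arbitrary graph $q$. It involves two nested applications of Quillen's Theorem A, the construction of a terminal tree in each fibre, and a reflection onto that fibre.

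Our observation is that arbitrary graphs need not be analysed. The complexity of a tree is always built by two operations: substituting graphs into an operation of $\K_n$, and adding a last vertex with edges of weight $n+1$. Up to homotopy, the first takes the product of the cells, and the second does not change the cell, by the Yoneda lemma. So the cells of these \emph{tree-like} graphs are contractible. They cover every other cell, and the poset indexing the cover is contracted by straight-line motions of points in $\mathbb{R}^{n+1}$.

The statement itself requires a comment. The operad $\SC(\K_n)$ is defined by an end of coends, which \cite{deleger} forms in $\mathrm{Cat}$ and treats as a homotopy limit (see the proofs of Lemma 3.7 and Theorem 4.11 there). We compute it as one: the end is taken after passing to classifying spaces, and the comma categories which serve as weights are formed in the enriched sense. Neither convention can be dropped. Proposition \ref{propositionstrict} shows that the theorem fails for every $n$ without the first, and for $n \geq 2$ without the second.

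From \cite{deleger} we take the definitions, including the complexity map, but none of the lemmas. Comparing operads through contractible cells is Berger's method \cite{berger}, applied to condensations in \cite{mccluresmith,bataninberger}. Restricting attention to decomposable graphs is an idea familiar from \cite{bfsv}. The configuration space argument of Lemma \ref{lemmaposet} adapts the one used for $\K_n$ by Berger \cite{berger} and by Beuckelmann and Moerdijk \cite{beuckelmannmoerdijk}. That lemma can also be deduced from a more general theorem of Schlichtkrull \cite[Theorem 1.1]{schlichtkrull}, which we do not need.

Section \ref{sectionpreliminaries} collects notation and two standard homotopical facts. Section \ref{sectionconstruction} defines $\SC(\K_n)$. Section \ref{sectionproof} contains the proof. Section \ref{sectioncat} translates the result into categorical operads and gives the two counterexamples.

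\section{Preliminaries}\label{sectionpreliminaries}

We fix $n \geq 1$. Posets are identified with their nerves, \emph{contractible} means weakly contractible, and spaces are compactly generated. Two operads with the same colours are \emph{weakly equivalent} if they are joined by a zigzag of morphisms of operads which fix the colours and are weak equivalences in each arity.

\subsection{Complete graph operads}

\begin{definition}\cite{berger}
For a finite set $I$, an element of $\K_n(I)$, or \emph{graph}, is a linear order on $I$ together with a \emph{weight} in $\{1,\ldots,n\}$ for each pair of distinct elements. Each pair is regarded as a weighted edge, directed from the earlier element to the later one. We set $g \leq g'$ if every edge of $g$ either equals the corresponding edge of $g'$ or has strictly smaller weight. In the operadic composite $r(g_1,\ldots,g_s)$, the graphs $g_j$ keep their edges, and the edges between $g_j$ and $g_k$ are copies of the edge $jk$ of $r$.
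\end{definition}

We write $0$ and $1$ for the unique operations of arity zero and one. For $g \in \K_{n+1}(I)$ and $g' \in \K_{n+1}(J)$, let $g \triangleright g' \in \K_{n+1}(I \sqcup J)$ be obtained by adding an edge of weight $n+1$ from each element of $I$ to each element of $J$.

\begin{definition}\cite{quesney}, \cite[Definition 1.8]{deleger}
The operad $\RK_n$ has two colours, $\f$ and $\h$. Let $I = I_\f \sqcup I_\h$ be a finite coloured set. Then $\RK_n(I;\h) \subset \K_{n+1}(I)$ consists of the graphs in which every edge of weight $n+1$ ends in $I_\f$. The poset $\RK_n(I;\f)$ is $\K_{n+1}(I)$ if $I_\h$ is empty, and is empty otherwise. Composition is that of $\K_{n+1}$.
\end{definition}

\subsection{Covers indexed by a poset}

Let $(X_q)_{q \in Q}$ be an increasing family of simplicial subsets of $X$, indexed by a poset. Its homotopy colimit \cite{bousfieldkan} is
\[
	hX := \bigcup_{q \in Q} Q_{\geq q} \times X_q \ \subset\ Q \times X.
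\]
By homotopy invariance, $hX \to Q$ is a weak equivalence when all $X_q$ are contractible. We call the family a \emph{cover} if, for every simplex $x$ of $X$, the set $\{q \mid x \in X_q\}$ has a least element.

\begin{lemma}\label{lemmacover}
For a cover, the projection $hX \to X$ is a weak equivalence. Consequently:
\begin{enumerate}
	\item[(a)] if all $X_q$ are contractible, then $X \simeq Q$;
	\item[(b)] if $Y$ also has a cover indexed by $Q$, a map $X \to Y$ which restricts to weak equivalences $X_q \to Y_q$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection is the diagonal of a bisimplicial map which in degree $m$ is $\coprod_{x \in X_m} \{q \mid x \in X_q\} \to X_m$. Each summand has a least element, so is contractible. Statements (a) and (b) follow from the homotopy invariance of $hX$.
\end{proof}

\subsection{Resolutions}

Let $\cU$ be a small simplicial category. Functors on $\cU$, ends and coends are enriched.

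\begin{definition}
A \emph{resolution} on $\cU$ is a functor $\delta: \cU \to \mathrm{sSet}$ with contractible values which is built from the empty functor, in a sequence of steps, by attaching cells $\Delta^k \times \cU(b,-)$ along $\partial\Delta^k \times \cU(b,-)$.
\end{definition}

\begin{example}\label{examplecomma}
Let $\cU_m$ be the ordinary category whose arrows are the $m$-simplices of $\cU$. The \emph{enriched comma construction}, or bar construction, sends $c$ to the diagonal $\delta(c)$ of $m \mapsto N(\cU_m/c)$. It is contractible, since each $\cU_m/c$ has a terminal object. In degree $m$, the functor $\delta$ is freely generated by the strings $b_0 \to \dots \to b_m \to c$ whose last arrow is an identity. These generators are closed under degeneracies, so $\delta$ is a resolution, with one cell for each non-degenerate generator.
\end{example}

For a resolution $\delta$ and functors $M: \cU^{op} \to \mathrm{sSet}$ and $X: \cU \to \mathrm{sSet}$, put
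\[
	M \otimes \delta := \int^{b} M(b) \times \delta(b), \qquad \Tot X := \underline{\mathrm{Hom}}_\cU(\delta,\Sing|X|).
\]
Thus $\Tot X$ is the singular complex of the space of natural maps $|\delta| \to |X|$, and $\Tot$ preserves inclusions and finite products. The Yoneda lemma gives
\begin{equation}\label{equationyoneda}
	\cU(-,c) \otimes \delta = \delta(c).
\end{equation}
If $M$ has several variables, $M \otimes \delta$ denotes the coend over all of them.

\begin{lemma}\label{lemmaresolution}
Let $\delta$ be a resolution.
\begin{enumerate}
	\item[(a)] Both $- \otimes \delta$ and $\Tot$ send pointwise weak equivalences to weak equivalences.
	\item[(b)] If subfunctors $M_q \subset M$ form a cover at each object, then the $M_q \otimes \delta$ form a cover of $M \otimes \delta$.
	\item[(c)] Suppose that $\cU(-,o)$ is the one-point functor for some object $o$. Then $K \to \Tot K$ is a weak equivalence for every constant functor $K$.
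\end{enumerate}
\end{lemma}

\begin{proof}
Attaching a cell changes $M \otimes \delta$ by a pushout along $\partial\Delta^k \times M(b) \subset \Delta^k \times M(b)$. It changes $\Tot X$ by a pullback of the fibration of Kan complexes $Y^{\Delta^k} \to Y^{\partial\Delta^k}$, where $Y = \Sing|X(b)|$. Such pushouts and pullbacks are homotopy invariant, as are the resulting sequential colimits and limits. This gives (a). The same description shows that $(M \otimes \delta)_m = \coprod_j M(b_j)_m$, naturally in $M$, for a family of objects $b_j$ depending only on $\delta$ and $m$. This gives (b). Several variables are treated one at a time. For (c), the colimit of $\delta$ is $\delta(o)$ by \eqref{equationyoneda}, so $\Tot K = (\Sing|K|)^{\delta(o)}$, and $\delta(o)$ is contractible.
\end{proof}

All our covers of functors arise as follows: $M$ takes values in posets and $M_q = \{T \mid \phi(T) \leq q\}$ for monotone maps $\phi: M(b) \to Q$. The least index of a chain $T_0 \leq \dots \leq T_m$ is then $\phi(T_m)$.

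\section{Swiss cheese construction for the complete graph operad}\label{sectionconstruction}

\subsection{Operad of black and white trees}

We define $\cP := (\K_n)^+_{sc}$ directly by its trees, as it is presented in \cite[Sections 2.1 and 2.2]{deleger}.

\begin{definition}
Let $I$ be a finite coloured set and $\mathbf{b} = (b_i)_{i \in I_\f}$ a family of operations of $\K_n$. An element of $\cP^I(\mathbf{b};*)$ is a rooted tree with set of leaves $I_\h$, set of white vertices $I_\f$, and some unlabelled black vertices, such that:
\begin{itemize}
	\item the white vertex $i$ is decorated with $b_i$, and its input edges are indexed by the inputs of $b_i$;
	\item a black vertex with set of input edges $E$ is decorated with an element of $\K_n(E)$;
	\item no black vertex is unary and no two black vertices are adjacent.
\end{itemize}
We set $T \leq T'$ if $T'$ is obtained from $T$ by increasing the black decorations. The \emph{target} $t(T) \in \K_n(I_\h)$ is the composite of all the decorations.
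\end{definition}

Whenever a construction produces adjacent or unary black vertices, it is understood that the former are composed and the latter erased.

Call the root edge and the input edges of white vertices \emph{slots}. After restoring unary black vertices where needed, each slot carries exactly one black vertex, whose inputs are elements of $I$. So a tree amounts to a distribution of the elements of $I$ into slots, without cycles, together with a graph of $\K_n$ on the possibly empty contents of each slot. Trees with the same distribution are compared slot by slot. The graph in the root slot is the \emph{root graph}.

\begin{definition}
The colours of $\cP$ are the operations of $\K_n$, said to be of type $\f$, and one colour $*$ of type $\h$. A white vertex $i$ is an input of colour $b_i$, and a leaf is an input of colour $*$. The operations with output $*$ are the trees above. For an output $c \in \K_n(L)$, operations exist only if $I_\h$ is empty. In this case we colour $L$ with $\h$ and put
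\[
	\cP^I(\mathbf{b};c) := \{ T \in \cP^{L \sqcup I}(\mathbf{b};*) \mid t(T) \leq c \};
\]
here only the white vertices count as inputs. The composite $T \circ_i S$ grafts $S$ onto $i$ if $i$ is a leaf, and substitutes $S$ for $i$ if $i$ is a white vertex.
\end{definition}

\subsection{Condensation}

Let $\cU_d$ be the category of colours of type $d$ and unary operations. It is enriched in posets, hence in simplicial sets. The category $\cU_\h$ is trivial. In $\cU := \cU_\f$, the poset $\cU(b,c)$ consists of the trees with one white vertex, decorated with $b$, and target at most $c$. In particular $\cU(b,0)$ is a point, so Lemma \ref{lemmaresolution}(c) applies to both categories.

Fix any resolution $\delta$ on $\cU$, for instance that of Example \ref{examplecomma}. For $n=1$ the enrichment is discrete, and this example is the nerve of the comma category used in \cite{deleger}. Fix also a resolution on $\cU_\h$, that is, a contractible simplicial set $\delta(*)$.

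\begin{definition}\cite{mccluresmith,bataninberger}, \cite[Definitions 1.20 and 2.14]{deleger}\label{definitionsc}
For a finite coloured set $I$ and $d \in \{\f,\h\}$, define $\xi: \cU_d \to \mathrm{sSet}$ and $\SC(\K_n)$ by
\[
	\xi(c) := \big(\cP^I(-;c) \otimes \delta\big) \times \delta(*)^{I_\h}, \qquad \SC(\K_n)(I;d) := \Tot \xi.
\]
The operad structure comes from the following composition of natural maps $|\delta| \to |\xi|$. If $\alpha(u) = [T;(u_j)_{j \in I}]$ and $\beta(u_i) = [S;(v_k)_{k \in J}]$, then
\begin{equation}\label{equationcomposition}
	(\alpha \circ_i \beta)(u) = [\,T \circ_i S;\ (u_j)_{j \neq i},\ (v_k)_{k \in J}\,].
\end{equation}
\end{definition}

\section{Equivalence with the relative complete graph operad}\label{sectionproof}

\subsection{The complexity map and its cells}

\begin{definition}\cite[Section 3.1]{deleger}
The \emph{complexity} $\kappa(T)$ of a tree is the following graph on its leaves and white vertices. For a single leaf, it is the one-vertex graph. If the lowest vertex of $T$ is decorated with $r$ and carries the subtrees $T_1,\ldots,T_s$, then
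\begin{equation}\label{equationrecursion}
	\kappa(T) :=
	\begin{cases}
		r(\kappa T_1,\ldots,\kappa T_s) & \text{if this vertex is black,} \\
		r(\kappa T_1,\ldots,\kappa T_s) \triangleright z & \text{if it is the white vertex $z$.}
	\end{cases}
\end{equation}
\end{definition}

Thus there is an edge $x \to y$ of weight $n+1$ exactly when $x$ is above $y$. If neither is above the other, their edge is read from the decoration of the vertex where their paths to the root meet. The map $\kappa$ is monotone, is compatible with relabelling and takes values in $\RK_n$. It is unaffected by composing adjacent black vertices or erasing unary ones. The restriction of $\kappa(T)$ to the leaves is $t(T)$.

For $q \in \RK_n(I;d)$ and $c$ of type $d$, put
\[
	\cP_q(\mathbf{b};c) := \{ T \in \cP^I(\mathbf{b};c) \mid \kappa(T)|_I \leq q \}.
\]

\begin{lemma}\label{lemmalax}
We have $\cP_q \circ_i \cP_{q'} \subset \cP_{q \circ_i q'}$.
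\end{lemma}

\begin{proof}
Let $T$ and $S$ have sets of inputs $I$ and $J$. We compare $\kappa(T \circ_i S)$ with $\kappa(T)|_I \circ_i \kappa(S)|_J$, edge by edge. Within $J$ they agree. Within $I \setminus \{i\}$ they agree unless the two paths arrive at the white vertex $i$ by different inputs. In that case an edge of $b_i$ is replaced by the corresponding edge of $t(S) \leq b_i$. For $x \in I \setminus \{i\}$ and $y \in J$ they agree unless $x$ is above $i$. In that case the second graph has an edge $x \to y$ of weight $n+1$, which bounds the edge of the first because $y$ is not above $x$.
\end{proof}

Taking one factor to be unary, we see that $\cP_q$ is a subfunctor of $\cP^I$ in $\mathbf{b}$ and in $c$. Let $\xi_q \subset \xi$ be obtained by using $\cP_q$ in Definition \ref{definitionsc}. By Lemma \ref{lemmaresolution}(b), the \emph{cells} $\xi_q(c)$ cover $\xi(c)$.

For $q \in \RK_n(I;\h)$, put
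\[
	X_q := \cP_q(-;*) \otimes \delta.
\]
All cells can be expressed through these simplicial sets:
\begin{equation}\label{equationcells}
	\xi_q(*) = X_q \times \delta(*)^{I_\h}, \qquad \xi_q(c) = X_{c \triangleright q} \quad \text{for $c$ of type $\f$.}
\end{equation}
Indeed, nothing is above a leaf, so the two conditions $t(T) \leq c$ and $\kappa(T)|_I \leq q$ together say that $\kappa(T) \leq c \triangleright q$.

\subsection{Cells of tree-like graphs}

\begin{definition}
The \emph{tree-like} graphs are those generated from the one-vertex graphs of colour $\h$ by the operations
\[
	(g_1,\ldots,g_s) \mapsto r(g_1,\ldots,g_s) \qquad \text{and} \qquad g \mapsto g \triangleright z,
\]
where $s \geq 0$, $r \in \K_n(s)$ and $z$ is a new vertex of colour $\f$.
\end{definition}

The case $s=0$ gives the empty graph, so all one-vertex graphs are tree-like. By \eqref{equationrecursion}, the complexity of every tree is tree-like.

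\begin{lemma}\label{lemmatreelike}
If $q$ is tree-like, then $X_q$ is contractible.
\end{lemma}

\begin{proof}
For a single vertex of colour $\h$, $X_q$ is a point. It is therefore enough to prove
\[
	X_{r(g_1,\ldots,g_s)} \simeq X_{g_1} \times \dots \times X_{g_s} \qquad \text{and} \qquad X_{g \triangleright z} \simeq X_g.
\]

Let $q = r(g_1,\ldots,g_s)$ and $T \in \cP_q(\mathbf{b};*)$. The edges between different blocks $g_j$ have weight at most $n$, so no element of one block is above an element of another. Restricting the root graph to each block therefore splits $T$ into trees $T_j \in \cP_{g_j}$. The edges of the root graph between different blocks are bounded by those of $r$. Hence $T \leq r(T_1,\ldots,T_s)$, where the right side is obtained by grafting onto a black vertex decorated with $r$. Conversely, grafting followed by splitting is the identity. Both maps are monotone, so the natural grafting map $\prod_j \cP_{g_j} \to \cP_q$ is a pointwise homotopy equivalence. Lemma \ref{lemmaresolution}(a) gives the first formula.

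Now let $q = g \triangleright z$. Fix the decorations $\mathbf{b}$ of the white vertices other than $z$, and put
\[
	A := \cP_g(\mathbf{b};*), \qquad M(b) := \cP_q(\mathbf{b},b;*).
\]
Write $\overline{T}$ for the tree obtained from $T$ by painting $z$ black. Then $T \in M(b)$ if and only if $z$ lies in the root slot and $\overline{T} \in A$. For $S \in A$, let $M_S(b) := \{T \in M(b) \mid \overline{T} \leq S\}$. These are subfunctors, since $\overline{T \circ_z p} \leq \overline{T}$ for $p \in \cU(b',b)$, and they cover $M$.

Let $r$ be the root graph of $S$, with its vertices numbered. Cut $T \in M_S(b)$ just below these vertices. The lower part is an arbitrary tree with the single white vertex $z$ and target at most $r$. The upper part is a choice, in each non-root slot of $S$, of a graph bounded by that of $S$. So
\[
	M_S \cong \cU(-,r) \times D,
\]
where $D$ is a poset with a greatest element. By \eqref{equationyoneda}, $M_S \otimes \delta \cong \delta(r) \times D$ is contractible.

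Choose a vertex $u$ of $\delta(1)$. For $S \in A$, let $S^z \in M(1)$ be obtained by grafting $S$ onto a unary white vertex $z$. As $\overline{S^z} = S$, the map
\[
	A \to M \otimes \delta, \qquad S \mapsto [S^z;u],
\]
sends the contractible poset $A_{\leq S}$ into $M_S \otimes \delta$. It is a weak equivalence by Lemmas \ref{lemmaresolution}(b) and \ref{lemmacover}(b). It is also natural in $\mathbf{b}$, so Lemma \ref{lemmaresolution}(a) gives the second formula.
\end{proof}

\subsection{Cells of arbitrary graphs}

We use McCord's theorem \cite[Theorems 2 and 6]{mccord} in the following form. Let $\psi$ be a function from a space $Y$ to a finite poset $G$, such that $\psi^{-1}(G_{\leq g})$ is open and contractible for every $g \in G$. Then $Y$ is weakly equivalent to $|G|$.

\begin{lemma}\label{lemmaposet}
For $q \in \RK_n(I;\h)$, the poset $G$ of tree-like graphs $g \leq q$ is contractible.
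\end{lemma}

\begin{proof}
A family $x = (x_i)_{i \in I}$ of distinct points of $\mathbb{R}^{n+1}$ defines a graph $\psi(x) \in \K_{n+1}(I)$. Its order is the lexicographic one, and the weight of $ij$ is the index of the first coordinate in which $x_i$ and $x_j$ differ. For any $g \in \K_{n+1}(I)$, the set $O_g := \{x \mid \psi(x) \leq g\}$ is defined by one condition for each edge $i \to j$ of $g$. If this edge has weight $w$, the condition is
\[
	x_i^w < x_j^w \quad \text{or} \quad x_i^k \neq x_j^k \text{ for some } k < w.
\]
So $O_g$ is open. To contract it, let $p_i$ be the position of $i$ in the order of $g$. For $l = n+1,n,\ldots,1$ in turn, move all the coordinates $x_i^l$ linearly to $p_i$. During step $l$, a condition with $w<l$ is unaffected. One with $w>l$ holds because $x_i^w = p_i < p_j = x_j^w$. For $w=l$, the second alternative is unaffected and the first is preserved by convexity. The resulting configuration lies in $O_g$ and does not depend on $x$.

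Next, let $x \in O_q$. Grouping the points by their first $n$ coordinates gives $\psi(x) = r(g_1,\ldots,g_s)$, where $r \in \K_n(s)$ and each $g_j$ has the form $z_1 \triangleright z_2 \triangleright \dots \triangleright z_m$. An edge of weight $n+1$ in $\psi(x)$ is also an edge of $q$, so $z_2,\ldots,z_m$ have colour $\f$. Hence $\psi(x)$ is tree-like. McCord's theorem applies to $\psi: O_q \to G$ and gives $|G| \simeq O_q$, which is contractible.
\end{proof}

\begin{lemma}\label{lemmacells}
Every cell $\xi_q(c)$ is contractible.
\end{lemma}

\begin{proof}
By \eqref{equationcells}, it suffices to treat $X_q$ for $q \in \RK_n(I;\h)$. The complexity of a tree in $\cP_q(\mathbf{b};*)$ belongs to the poset $G$ of Lemma \ref{lemmaposet}. So the $X_g$ with $g \in G$ cover $X_q$, by Lemma \ref{lemmaresolution}(b). They are contractible by Lemma \ref{lemmatreelike}. Hence $X_q \simeq G$ by Lemma \ref{lemmacover}(a), and $G$ is contractible.
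\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{theoremmain}
For every $n \geq 1$ and every choice of resolution, the operads $\SC(\K_n)$ and $\RK_n$ are weakly equivalent.
\end{theorem}

\begin{proof}
Given $I$ and $d$, write $Q := \RK_n(I;d)$ and put
\[
	E(I;d) := \bigcup_{q \in Q} Q_{\geq q} \times \Tot \xi_q \ \subset\ Q \times \Tot \xi.
\]
By \eqref{equationcomposition} and Lemma \ref{lemmalax}, $E$ is a suboperad of $\RK_n \times \SC(\K_n)$. We show that both projections are weak equivalences. The map $Q \to \Tot Q$ sends $Q_{\geq q} \times \Tot \xi_q$ into $\Tot(Q_{\geq q} \times \xi_q) \subset \Tot h\xi$, so there is a commutative diagram
\[
	\xymatrix{
		Q \ar[d] & E(I;d) \ar[l] \ar[r] \ar[d] & \Tot \xi \ar@{=}[d] \\
		\Tot Q & \Tot h\xi \ar[l] \ar[r] & \Tot \xi.
	}
\]
The maps $Q \leftarrow h\xi \to \xi$ are pointwise weak equivalences, by Lemmas \ref{lemmacells} and \ref{lemmacover}. So the two bottom arrows are weak equivalences, by Lemma \ref{lemmaresolution}(a). Likewise each $\Tot \xi_q$ is contractible, so $E(I;d) \to Q$ is a weak equivalence. The left vertical arrow is one by Lemma \ref{lemmaresolution}(c). By two-out-of-three, so is the middle vertical arrow, and then so is $E(I;d) \to \Tot \xi$.
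\end{proof}

\section{Condensation and categorical operads}\label{sectioncat}

\subsection{Categorical form of the main theorem}

Nothing is lost by passing to classifying spaces, as the following variant of the category of simplices shows. A functor is called a weak equivalence if its nerve is one.

\begin{corollary}\label{corollarycategorical}
There is a categorical operad whose nerve is weakly equivalent to $\SC(\K_n)$. Every such operad is joined to $\RK_n$ by a zigzag of strict morphisms of categorical operads which are weak equivalences.
\end{corollary}

\begin{proof}
For a simplicial operad $\cO$, let the objects of $\Gamma\cO$ be the operations of the free operad generated by all the simplices of $\cO$. Such a formal composite $w$ defines a map $D_w \to Y := \cO(I;d)$, where $D_w$ is the product of the standard simplices occurring in $w$. A morphism $w \to w'$ is a map $D_w \to D_{w'}$ over $Y$. Since $D_{w \circ_i w'} = D_w \times D_{w'}$, we obtain a categorical operad, functorial in $\cO$.

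The generators span the category of simplices $\Delta/Y$. The slice of this inclusion over $w$ is the contractible category $\Delta/D_w$, so the inclusion is a weak equivalence by Theorem A of \cite{quillen}. Consider the morphisms of operads
\[
	N\Gamma\cO \longleftarrow \hocolim_w D_w \longrightarrow \cO.
\]
The first is a weak equivalence because the $D_w$ are contractible. So is the second, because it restricts to the standard weak equivalence $\hocolim_{\Delta/Y} \Delta^k \to Y$. In particular $\Gamma$ preserves weak equivalences, and $\Gamma\SC(\K_n)$ proves the first claim.

For a categorical operad $\cQ$, evaluation at the greatest vertex of $D_w$ is a strict morphism $\Gamma N\cQ \to \cQ$. It restricts to the last vertex functor on the category of simplices, so it is a weak equivalence. If $N\cQ$ is weakly equivalent to $\SC(\K_n)$, Theorem \ref{theoremmain} gives a zigzag from $N\cQ$ to $N\RK_n$. Applying $\Gamma$ to it proves the second claim.
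\end{proof}

\subsection{Failure of the underived statement}

In \cite[Section 3.2]{deleger}, the role of $\xi(c)$ is played by the following ordinary category $\cC_I(c)$. Its objects are the trees in $\cP^I(\mathbf{b};c)$ for all $\mathbf{b}$. A morphism $T \to T'$ is a family $(p_i)$ of unary operations with $T \leq T'((p_i))$. The role of $\delta$ on $\cU$ is played by $\cC_{(\f)}$. We now justify the two conventions announced in the introduction.

\begin{proposition}\label{propositionstrict}
\leavevmode
\begin{enumerate}
	\item[(a)] There is no natural transformation $\cC_{(\f)} \to \cC_{(\f,\f)}$ of functors $\cU \to \mathrm{Cat}$. So the strict end in $\mathrm{Cat}$ is empty, whereas $\RK_n(\f,\f;\f)$ is not.
	\item[(b)] For $n \geq 2$, the category $\cC_{(\f,\h)}(*) = \cC_{(\f)}(1)$ is not contractible, whereas $\RK_n(\f,\h;\h)$ has a greatest element.
\end{enumerate}
\end{proposition}

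\begin{proof}
(a) Let $c$ be the graph with one edge $x \to y$ of weight $n$. Consider the trees $g \in \cU(0,c)$ whose root graph, on $x$, $y$ and the white vertex, has all weights equal to $n$. There are three of them, with the white vertex first, in the middle or last. Each has a morphism to $\id_c$ in $\cC_{(\f)}(c)$. If $\alpha$ were a natural transformation and $T := \alpha(\id_c)$, we would get, for each $g$, unary operations $p_1,p_2$ with
\begin{equation}\label{equationstrict}
	g \circ \alpha(\id_0) \leq T(p_1,p_2).
\end{equation}
Take the white vertex first, and then last. By Lemma \ref{lemmalax}, applied with output $*$, each edge of $\kappa(T)$ between a leaf and a white vertex bounds both edges of weight $n$, so it has weight $n+1$. Thus both leaves are above both white vertices. They are therefore above the same input of the lower white vertex $v$. Hence the edges $xv$ and $yv$ of $\kappa(T(p_1,p_2))$ both point towards $v$ or both point away from it.

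Now take the white vertex in the middle. The complexity of the left side of \eqref{equationstrict} has edges $x \to v \to y$ of weight $n$. The right side has the same shape, so its corresponding edges have weight at most $n$ and must be equal to these. This is a contradiction.

(b) The category $\cC_{(\f)}(1)$ is the Grothendieck construction of $\cU(-,1)$ over the ordinary category $\cU_0$. By Thomason's theorem \cite{thomason}, it has the homotopy type of the homotopy colimit of this functor over $\cU_0^{op}$. The trees whose leaf is not above the white vertex form a constant subfunctor $\K_n(2) \simeq S^{n-1}$. Every other tree is comparable only to itself. So $\cU(-,1)$ is the union of the representable functor $\cU_0(-,1)$ and the constant functor $\K_n(2)$ along the $2n$ vertices of the latter. The homotopy colimit of a representable functor is contractible, and $\cU_0$ has the terminal object $0$. Hence $\cC_{(\f)}(1)$ is equivalent to $S^{n-1}$ with $2n$ points identified, whose first homology group is non-zero for $n \geq 2$.
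\end{proof}

\end{document}
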